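\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MI}{\mathcal{I}}

\title{Optimal Emulation of GEMM and Cholesky\\ with Low-Precision Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-precision linear algebra is increasingly emulated on matrix units that multiply only short operands. The Ozaki 2 scheme delivers $p$ correct bits with about $2p/b$ GEMMs of $b$-bit matrices, although the information in the inputs accounts for only $p/b$. In this paper, we prove that the factor 2 cannot be removed. When $p$ is large compared with $b$ and with the logarithm of the dimension, every scheme that encodes rows and columns separately and accumulates their products exactly needs $(2-o(1))p/b$ GEMMs. The encodings and the reconstruction may be arbitrary nonlinear maps, the scheme may be randomized, and it need only be accurate on most Gaussian inputs. Thus Ozaki 2 is asymptotically optimal whenever it has enough moduli. We then use this bound to determine the cost of an emulated Cholesky factorization. A blocked factorization with backward error $2^{-p}$ needs $(1-o(1))pn^3/(3b)$ low-precision multiplications on almost every matrix of a well-conditioned ensemble, even if its precisions are chosen after inspecting the whole matrix, and this count is attained. Finally, a separate non-asymptotic argument shows that entrywise emulation of FP64 needs at least 10 INT8 GEMMs or 19 FP4 GEMMs.
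\end{abstract}

\section{Introduction and Related Work}

Matrix units for 8-bit and 4-bit operands are now much faster than FP64 units, and this has made emulation a practical way to compute in double precision. An emulation scheme converts the operands of a GEMM into several low-precision matrices, multiplies these exactly, and reconstructs the result. Its main cost is the number of low-precision GEMMs. Suppose that we want $p$ correct bits and that the hardware multiplies $b$-bit numbers. Ozaki 1 \cite{OOOR,OOY} cuts the entries into slices and uses about $\frac12(p/b)^2$ GEMMs. Ozaki 2 \cite{OUI} uses the Chinese remainder theorem (CRT) and about $2p/b$ GEMMs.

Two lines of recent work try to lower these counts. The first designs better schemes for particular formats \cite{UOI,Hayashi,MCH}. The second uses the error analysis of a factorization to choose the precision of each update. Kulkarni, Demmel and Grigori \cite{KDG} do this for Cholesky with a guaranteed backward error, and Carson and Ma \cite{CM} do it for LU. Both lines lead to the same question: how few low-precision products can give a prescribed accuracy?

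There are good reasons to hope for fewer than $2p/b$. Ozaki 2 computes all $2p$ bits of an integer product and then discards half of them. For inner products of Gaussian vectors, about $p$ bits per entry are necessary and sufficient if the decoder can read both compressed vectors \cite{OP}, which suggests $p/b$. An exact bilinear algorithm for a product of $d$-term polynomials needs $2d-1$ multiplications even if only $d$ coefficients are wanted \cite[Theorem 17.14]{BCS}, but that bound fails for approximate algorithms, where $d$ suffice \cite{Bini}. The same effect nearly halves the number of workers in coded matrix multiplication \cite{Jeong}, though those codes pay in precision \cite{WJJ}. Harvey \cite{Harvey} obtained a real saving from a related idea. His FFT-based algorithms compute the top half of an integer product in asymptotically 75\% of the time of the full product.

The closest work on lower bounds is by Mazumder, Calotoiu and Hoefler \cite{MCH}. They minimize the number of GEMMs over a large family of CRT schemes. At inner dimension $2^{14}$, they certify that 16 INT8 GEMMs are optimal in that family, and that 59 FP4 GEMMs are optimal over a stated range of moduli. These bounds concern the exact integer product. For an arbitrary decoder that returns only the rounded product, their counting argument gives 12 FP4 GEMMs. To our knowledge, no bound asymptotically above $p/b$ was known for general schemes that return an approximation. We show that the correct answer is $2p/b$. Table~\ref{tab:summary} collects the results.

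\begin{table}[h]
\centering
\caption{Number of low-precision GEMMs (rows 1, 3, 4) or multiplications (row 2). Rows 1 and 2 are asymptotic. Rows 3 and 4 are for entrywise schemes, with upper bounds from \cite{MCH} at inner dimension $2^{14}$.}
\label{tab:summary}
\begin{tabular}{lccc}
\toprule
Problem & Counting input bits & This paper & Attained\\
\midrule
GEMM to $p$ bits & $p/b$ & $2p/b$ & $2p/b$\\
Cholesky to $p$ bits & $pn^3/(6b)$ & $pn^3/(3b)$ & $pn^3/(3b)$\\
FP64 GEMM on INT8 & 7 & 10 & 16\\
FP64 GEMM on FP4 & 14 & 19 & 59\\
\bottomrule
\end{tabular}
\end{table}

Our proof uses several older ideas. Splitting the multiplications into two complementary sets is the classical link between bilinear algorithms and intersecting codes \cite{CL,BCS}. We view the operands of a row as multiple descriptions of that row. Ozarow \cite{Ozarow} introduced auxiliary noisy observations to bound the redundancy of such descriptions, and Tian, Mohajer and Diggavi \cite{TMD} combined them with Han's inequality \cite{Han} for many symmetric descriptions. We also integrate over the density of a random subset, as in the area theorem of coding theory \cite{AKtB}, and use a comparison argument in the style of Topkis \cite{Topkis}. The new difficulty is that our descriptions have no symmetry. Different subsets may reveal different directions of the row, and the decoder may be nonlinear. Lemmas~\ref{lem:accuracy} and~\ref{lem:pivot} deal with this.

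\section{Contributions}

We prove the following.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, shows that $p$ correct bits of a length-$k$ inner product require $(2-o(1))kp$ operand bits on each side. It allows arbitrary encodings, mixed operand widths, arbitrary reconstruction and a small failure probability. Consequently Ozaki 2 has the optimal leading constant (Corollary~\ref{cor:gemm}).
\item We determine the leading term of the worst-case cost of adaptive precision Cholesky (Theorems~\ref{thm:chol-lower} and~\ref{thm:chol-upper}). The lower bound holds for every rule that selects precisions by a schedule of $o(n)$ bits, however that schedule is computed.
\item The error term in Theorem~\ref{thm:main} is too large to say anything at $p=53$. For entrywise schemes, we therefore prove a bound with the weaker constant $3/2$ that holds at all parameter values (Theorem~\ref{thm:entry}).
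\end{itemize}

Section~\ref{sec:bg} defines the model and proves the lemmas we need. Section~\ref{sec:gemm} proves the lower bound for GEMM, Section~\ref{sec:chol} treats Cholesky, and Section~\ref{sec:fp64} gives the bounds for FP64.

\section{Background}\label{sec:bg}

Logarithms are to base 2. We write $H$ for entropy, $h$ for differential entropy and $\MI$ for mutual information, and use their standard properties \cite{CT}. In particular, a real random variable with second moment $\sigma^2$ has differential entropy at most $\frac12\log(2\pi e\sigma^2)$. The identity matrix is $\Id$, and $P\preceq Q$ means that $Q-P$ is positive semidefinite. For $P\succ0$ we put
\[
V(P)=\tfrac12\log\det P .
\]
All maps are assumed measurable.

\subsection{Emulation Schemes}

We describe how one entry of a matrix product is computed from a row $x$ and a column $y$.

\begin{definition}\label{def:scheme}
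A \emph{scheme} for vectors in $\R^k$ consists of the following.
\begin{enumerate}
\item Encoders $f_m,g_m$ for $m=1,\dots,M$. Each maps $\R^k$ to a set of at most $2^{b_m}$ elements.
\item An abelian group $\mathbb{A}$ of order at most $2^R$, with multiplication tables $\mu_m(\cdot,\cdot)$ and side data $\sigma(x),\sigma'(y)$ that take values in $\mathbb{A}$.
\item A decoder $\Phi:\mathbb{A}\to\R$.
\end{enumerate}
Its output is
\begin{equation}\label{eq:scheme}
\hat c(x,y)=\Phi\Bigl(\sigma(x)+\sigma'(y)+\sum_{m=1}^M\mu_m\bigl(f_m(x),g_m(y)\bigr)\Bigr).
\end{equation}
Its \emph{cost} is $W=\sum_m b_m$ and its \emph{output size} is $R$. It has \emph{width} $b\ge1$ if every $b_m\le b$.
\end{definition}

For $N$ GEMMs of $b$-bit integers, we have $M=Nk$ and $W=Nkb$. The group $\mathbb{A}$ is a product of $N$ integer accumulators of $2b+\lceil\log k\rceil$ bits each, together with registers for side data such as row and column scale factors. Floating-point operands are covered in the same way if their products are accumulated exactly. The definition includes Ozaki 1, Ozaki 2 with scale factors computed from each row and column, and the CRT schemes of \cite{MCH}. It also allows each operand to depend on the whole row, as happens with rotations or vector quantization.

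The model makes three restrictions. First, each operand depends on just one row or one column. Some such restriction is necessary, because Strassen's algorithm combines different rows and can lower the count by any constant factor. Second, accumulation is exact. This also covers a scheme whose guarantee holds for every rounding error allowed by the standard floating-point model, since zero error is allowed. Third, our bound is useful only when $R$ is small compared with $kp$. Otherwise the side data could simply carry $x$ and $y$ to the decoder.

\subsection{Emulation with Ozaki 2}

We record the cost of the CRT method \cite{OUI}.

\begin{lemma}\label{lem:crt}
Let $p\to\infty$, with $b=o(p)$, $2^b\ge3p$ and $t=(1+o(1))p$. An integer inner product of absolute value at most $2\cdot4^t$ can be computed exactly with $(2+o(1))p/b$ multiplications of $b$-bit integers per term.
\end{lemma}
\begin{proof}
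Take $\lceil(2t+2)/(b-1)\rceil$ primes from $(2^{b-1},2^b]$. There are enough, since this interval contains $(1+o(1))2^b/(2b\ln2)$ primes and $3/(2\ln2)>2$. Centered residues fit in $b$ bits. The product of the primes exceeds $4^{t+1}$, so the CRT recovers the result.
\end{proof}

\subsection{Gaussian Observations}

Let $x$ be a standard Gaussian vector in $\R^k$, and let $F$ be a function of $x$ with finitely many values. For $P\succeq0$, define
\[
z_P=P^{1/2}x+w,\qquad J(P\mid F)=\MI(x;z_P\mid F)=h(z_P\mid F)-h(w).
\]
Here and below, $w$ denotes independent standard Gaussian noise. Informally, $z_P$ contains the leading bits of $x$, with the accuracy in each direction set by $P$. For large $P$ there are about $V(P)$ of these bits, and $J(P\mid F)$ counts those that $F$ leaves unknown.

\begin{lemma}\label{lem:gauss}
In the definition of $J$, we may replace $z_P$ by $Bx+w$ for any matrix $B$ with $B^TB=P$. Moreover:
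\begin{enumerate}
\item[(a)] $J(P\mid F)=V(\Id+P)-\MI(z_P;F)$.
\item[(b)] If $0\preceq P\preceq Q$ and $D\succeq0$, then
\[
0\le J(Q+D\mid F)-J(Q\mid F)\le J(P+D\mid F)-J(P\mid F)\le J(D\mid F).
\]
\item[(c)] If $F'$ is another such function, then $J(P\mid F)-J(P\mid F,F')=\MI(z_P;F'\mid F)$. This quantity lies in $[0,H(F')]$ and is nondecreasing in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $B^T(Bx+w)=Px+B^Tw$ is a sufficient statistic for $x$, and its law given $x$ depends only on $P$. This proves the first statement. In particular, a pair $(z_P,z_D)$ with independent noises carries the same information about $x$ as $z_{P+D}$.

Part (a) follows from $h(z_P)-h(w)=V(\Id+P)$. For (b), the chain rule gives
\[
J(P+D\mid F)-J(P\mid F)=h(z_D\mid F,z_P)-h(w)\ge0 .
\]
The right side can only decrease when $z_P$ is replaced by $(z_P,z_{Q-P})$. The last inequality in (b) is the comparison with $P=0$. In (c), the identity follows from the definition, and the same replacement gives monotonicity.
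\end{proof}

By (a) and (b), $J(P\mid F)$ is nondecreasing and continuous in $P$. The next lemma bounds this kind of information by the volume spanned by $k$ random differences.

\begin{lemma}\label{lem:sample}
Let $\xi$ be a random vector in $\R^k$ with finite second moment. Let $d_1,\dots,d_k$ be independent copies of $\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. Then
\[
h(\xi+w)-h(w)\le k+3\,\E\,V\Bigl(\Id+\frac1k\sum_{l=1}^k d_ld_l^T\Bigr).
\]
\end{lemma}
\begin{proof}
Take the $d_l$ independent of $\xi,\xi',w$, and put $d_{k+1}=\xi-\xi'$. Let $\Sigma_j=\Id+\frac1k\sum_{l\le j}d_ld_l^T$ and $a_j=\E\log\det\Sigma_j$. The increments
\[
a_{j+1}-a_j=\E\log\bigl(1+d_{j+1}^T\Sigma_j^{-1}d_{j+1}/k\bigr)
\]
are nonincreasing, because $\Sigma_j$ increases with $j$. Since $a_0=0$, we get $k(a_{k+1}-a_k)\le a_k$.

Consider the probability density
\[
\varphi(z)=c_k^{-1}(\det\Sigma_k)^{-1/2}\bigl(1+(z-\xi')^T\Sigma_k^{-1}(z-\xi')/k\bigr)^{-k},
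\qquad c_k=\frac{(\pi k)^{k/2}\,\Gamma(k/2)}{\Gamma(k)} .
\]
Stirling's formula gives $c_k\le\sqrt2\,e^{1/6}(\pi e/2)^{k/2}\le(2\pi e)^{k/2}$, so $\log c_k\le h(w)$. Since $\varphi$ is independent of $\xi+w$, we have $h(\xi+w)\le-\E\log\varphi(\xi+w)$. Apply Jensen's inequality to $w$ and use $\operatorname{tr}\Sigma_k^{-1}\le k$. This gives
\[
h(\xi+w)-h(w)\le\tfrac12a_k+k\,\E\log\bigl(2+d_{k+1}^T\Sigma_k^{-1}d_{k+1}/k\bigr)
\le\tfrac12a_k+k+k(a_{k+1}-a_k).
\]
The right side is at most $k+\frac32a_k$, as claimed.
\end{proof}

\section{Emulated GEMM}\label{sec:gemm}

The inner product of two standard Gaussian vectors has typical size $\sqrt k$. So an error of $2^{-p}\sqrt k$ corresponds to $p$ correct bits. The main case of the following theorem is $K=\Id$. We need other matrices $K$ for Cholesky.

\begin{theorem}\label{thm:main}
Let $x,y$ be independent standard Gaussian vectors in $\R^k$, let $p>0$, and let $K$ be a $k\times k$ matrix with singular values in $[1/4,1]$. Suppose that a scheme of cost $W$, width $b$ and output size $R$ satisfies
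\begin{equation}\label{eq:accurate}
\Pr\bigl(|\hat c(x,y)-x^TKy|>2^{-p}\sqrt k\,\bigr)\le\delta .
\end{equation}
Then
\begin{equation}\label{eq:main}
W\ge2kp\,\bigl(1-16\beta^{1/4}\bigr),\qquad\text{where}\quad\beta=\frac bp+\delta+\frac R{kp}.
\end{equation}
\end{theorem}

The theorem also applies to randomized schemes, since we can fix the random choices so that \eqref{eq:accurate} still holds.

For $S\subseteq\{1,\dots,M\}$, let $F_S=(f_m(x))_{m\in S}$ and $G_S=(g_m(y))_{m\in S}$. We abbreviate $F_{\{m\}}$ to $F_m$. For $\gamma>1$, define
\begin{equation}\label{eq:ell}
\ell_\gamma(S)=\max_{P\succ0}\ \bigl\{V(P)-\gamma J(P\mid F_S)\bigr\}.
\end{equation}
Define $J'$ and $\ell'_\gamma$ in the same way from $y$ and $G_S$. For large $\gamma$, the number $\ell_\gamma(S)$ counts the \emph{leading} bits of $x$ that the operands in $S$ reveal, in the most favorable coordinates.

The proof has two steps. Accuracy forces $\ell_\gamma(S)+\ell'_\gamma(S^c)$ to be at least about $kp$ for every $S$. But leading bits that can be read from a random subset of the operands must be stored redundantly, so that $\ell_\gamma(S)$ averages at most about $W/4$. Together these give $kp\lesssim W/2$. Ozaki 2 makes both steps tight: slightly more than half of its residues determine the row to working accuracy, while slightly fewer reveal almost none of its leading bits.

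\begin{lemma}\label{lem:range}
The maximum in \eqref{eq:ell} is attained, $\ell_\gamma(S)$ is nondecreasing in $S$, and
\[
-\tfrac k2\log(e\gamma)\le\ell_\gamma(S)\le W .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gauss}(a), $J(P\mid F_S)\ge V(\Id+P)-W$. So the objective is at most $\gamma W+V(P)-\gamma V(\Id+P)$, which tends to $-\infty$ when an eigenvalue of $P$ tends to $0$ or $\infty$. By continuity, a maximizer exists. The objective is also at most $V(P)-J(P\mid F_S)\le W$. For the lower bound, take $P=\Id/\gamma$ and use $J(P\mid F_S)\le V(\Id+P)$. Monotonicity follows from Lemma~\ref{lem:gauss}(c).
\end{proof}

\subsection{Accuracy Requires Leading Bits}

\begin{lemma}\label{lem:accuracy}
Under the assumptions of Theorem~\ref{thm:main}, suppose $\beta\le1/25$. Then for every $S$ and every $\gamma>1$,
\[
\ell_\gamma(S)+\ell'_\gamma(S^c)\ge kp\,\bigl(1-7\gamma\sqrt\beta\bigr)-2k .
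\]
\end{lemma}
\begin{proof}
Write $F=F_S$ and $G=G_{S^c}$. We will find $P,Q\succ0$ with
\begin{equation}\label{eq:goal}
V(P)+V(Q)\ge kp-2k,\qquad J(P\mid F)+J'(Q\mid G)\le7kp\sqrt\beta .
\end{equation}
Using them in \eqref{eq:ell} proves the lemma.

\emph{A short message.} Let
\[
\alpha(x,G)=\sigma(x)+\sum_{m\notin S}\mu_m\bigl(f_m(x),g_m(y)\bigr).
\]
This depends on $y$ only through $G$ and takes at most $2^R$ values. By \eqref{eq:scheme}, the output $\hat c(x,y)$ is a function of $F$, $\alpha(x,G)$ and $y$. So a single message serves all columns that have the same value of $G$.

\emph{One round of sampling.} Independently of $x$, draw a value $\tilde G$ from the law of $G$. Then draw $y_1,y_1',\dots,y_k,y_k'$ independently from the law of $y$ given $G=\tilde G$. Let $\omega$ denote all these samples, and put
\[
v_l=K(y_l-y_l'),\qquad D=\frac{4^p}{k}\sum_{l=1}^kv_lv_l^T .
\]
Each $y_l$ and $y'_l$ is standard Gaussian. Also $\E\|v_l\|_2^2\le2\,\E\|y-\E[y\mid G]\|_2^2\le2k$. We claim that
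\begin{equation}\label{eq:round}
\E\,J(D\mid F)\le R+k(3+2\delta p)\le3kp\beta .
\end{equation}
By Lemma~\ref{lem:gauss}, we may take the observation $z_D$ to have coordinates $\zeta_l=2^pk^{-1/2}x^Tv_l+w_l$. Conditioning on $\alpha=\alpha(x,\tilde G)$ lowers entropy by at most $R$. Hence
\[
\E\,J(D\mid F)\le R+\sum_{l=1}^k\bigl[h(\zeta_l\mid F,\alpha,\omega)-h(w_l)\bigr].
\]
From $F,\alpha,\omega$ we can compute $\hat\zeta_l=2^pk^{-1/2}\bigl(\hat c(x,y_l)-\hat c(x,y_l')\bigr)$. Consider the event that at least one of these two outputs has error above $2^{-p}\sqrt k$. Its probability $q$ is at most $2\delta$. Given its complement, $\zeta_l-\hat\zeta_l$ has second moment at most $2^2+1=5$. Given the event itself, $\zeta_l$ has second moment at most $1+2\cdot4^p/q\le3\cdot4^p/q$. Conditioning on whether the event occurs costs at most one bit. Therefore
\[
h(\zeta_l\mid F,\alpha,\omega)-h(w_l)\le1+\tfrac12\log5+qp+\tfrac q2\log\tfrac3q\le3+2\delta p,
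\]
where we used $\frac q2\log\frac3q\le0.8$ for $0\le q\le1$. This proves the first inequality in \eqref{eq:round}. The second follows from $b\ge1$.

\emph{Many rounds.} Let $U=\lceil\beta^{-1/2}\rceil$, take independent copies $D_1,\dots,D_U$ of $D$, and put $P_u=\Id+D_1+\dots+D_u$. Lemma~\ref{lem:gauss}(a,b) and \eqref{eq:round} give
\begin{equation}\label{eq:xside}
\E\,J(P_u\mid F)\le k/2+(U-1)\,3kp\beta\le k/2+3kp\sqrt\beta\qquad(0\le u<U).
\end{equation}
Since $\E\operatorname{tr}D\le2k\,4^p$, concavity of the logarithm gives
\[
\E\,V(P_U)\le\tfrac k2\log(1+2U4^p)\le k\bigl(p+\tfrac12\log(3U)\bigr).
\]
As $V(P_0)=0$, some $u<U$ satisfies
\begin{equation}\label{eq:increment}
\E\bigl[V(P_{u+1})-V(P_u)\bigr]\le k\bigl(p+\tfrac12\log(3U)\bigr)/U\le k+kp\sqrt\beta .
\end{equation}

For this $u$, let $B=2^pP_u^{-1/2}K$ and $Q=B^TB$. Fix $P_u$, and apply Lemma~\ref{lem:sample} to $\xi=By$, conditionally on each value of $G$. We can use the samples of round $u+1$, so that $d_l=2^pP_u^{-1/2}v_l$. Then
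\[
V\Bigl(\Id+\frac1k\sum_ld_ld_l^T\Bigr)=V\bigl(\Id+P_u^{-1/2}D_{u+1}P_u^{-1/2}\bigr)=V(P_{u+1})-V(P_u).
\]
Averaging over $G$ and $P_u$ and using \eqref{eq:increment}, we obtain
\begin{equation}\label{eq:yside}
\E\,J'(Q\mid G)\le4k+3kp\sqrt\beta .
\end{equation}
We have $k\le kp\beta\le kp\sqrt\beta/5$. So the sum of \eqref{eq:xside} and \eqref{eq:yside} is at most $7kp\sqrt\beta$, and some outcome $P=P_u$ satisfies the second inequality in \eqref{eq:goal}. The first holds for every outcome, because $V(P)+V(Q)=kp+\log|\det K|$.
\end{proof}

\subsection{Leading Bits Require Redundancy}

The next lemma is the place where we use that the operands are short. It says that we can give up a few leading bits in each direction and then depend very little on any single operand.

\begin{lemma}\label{lem:pivot}
For every $S$ and every $\gamma>1$, there is a matrix $P\succ0$ such that
\begin{align}
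\MI(z_P;F_S)&\ge\ell_{2\gamma}(S)-2\gamma bk,\label{eq:pivot1}\\
\gamma\,\MI(z_P;F_m\mid F_{S\setminus m})&\le\ell_\gamma(S)-\ell_\gamma(S\setminus m)\qquad\text{for every }m\in S.\label{eq:pivot2}
\end{align}
\end{lemma}
\begin{proof}
Write $J(\cdot)$ for $J(\cdot\mid F_S)$. Let $P_0$ attain $\ell_{2\gamma}(S)$, let $s=2\gamma b$, and put $P=4^{-s}P_0$. By Lemma~\ref{lem:gauss}(a,b),
\[
\MI(z_P;F_S)\ge V(P)-J(P)\ge V(P_0)-ks-J(P_0)\ge\ell_{2\gamma}(S)-ks .
\]
This is \eqref{eq:pivot1}.

Now fix $m\in S$, and let $P_1$ attain $\ell_\gamma(S\setminus m)$. Put $c(Q)=\MI(z_Q;F_m\mid F_{S\setminus m})$. By Lemma~\ref{lem:gauss}(c), the function $c$ is nondecreasing with values in $[0,b]$, and
\begin{equation}\label{eq:without}
\ell_\gamma(S\setminus m)=V(P_1)-\gamma J(P_1)-\gamma c(P_1).
\end{equation}
Diagonalize the two matrices by a congruence, so that $P_1=TT^T$ and $P_0=T\operatorname{diag}(\lambda_j)T^T$. Define
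\[
P^\vee=T\operatorname{diag}\bigl(\max(\lambda_j,1)\bigr)T^T,\qquad
P^\wedge=T\operatorname{diag}\bigl(\min(\lambda_j,1)\bigr)T^T .
\]
Then $P^\wedge\preceq P_1$ and $P^\vee-P_1=P_0-P^\wedge\succeq0$. Also
\[
d:=V(P^\vee)-V(P_1)=V(P_0)-V(P^\wedge)=\tfrac12\sum_j\log\max(\lambda_j,1)\ge0 .
\]
Lemma~\ref{lem:gauss}(b), followed by the optimality of $P_0$, gives
\[
J(P^\vee)-J(P_1)\le J(P_0)-J(P^\wedge)\le\frac d{2\gamma}.
\]
Using $P^\vee$ in \eqref{eq:ell} and subtracting \eqref{eq:without}, we get
\[
\ell_\gamma(S)-\ell_\gamma(S\setminus m)\ge d/2+\gamma c(P_1).
\]
If $d\ge s$, the right side is at least $\gamma b\ge\gamma c(P)$. If $d<s$, then every $\lambda_j\le4^d<4^s$. So $P\preceq P_1$ and $c(P)\le c(P_1)$. In both cases \eqref{eq:pivot2} holds.
\end{proof}

Let $S_\theta$ be the random set that contains each index independently with probability $\theta$. For a function $\phi$ of sets, write $\bar\phi(\theta)=\E\,\phi(S_\theta)$. Differentiating this polynomial gives the Margulis--Russo formula
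\begin{equation}\label{eq:russo}
\theta\,\frac{d\bar\phi}{d\theta}=\E\sum_{m\in S_\theta}\bigl[\phi(S_\theta)-\phi(S_\theta\setminus m)\bigr].
\end{equation}

\begin{lemma}\label{lem:redundancy}
For every $\gamma>1$,
\[
\int_0^1\bar\ell_{2\gamma}(\theta)\,d\theta\le\Bigl(\frac14+\frac1\gamma\Bigr)W+3\gamma bk .
\]
\end{lemma}
\begin{proof}
We measure redundancy by Han's dual total correlation,
\[
\rho(S)=H(F_S)-\sum_{m\in S}H(F_m\mid F_{S\setminus m}).
\]
Let $z=z_P$, with $P$ from Lemma~\ref{lem:pivot}. The chain rule gives $H(F_S\mid z)\ge\sum_{m\in S}H(F_m\mid F_{S\setminus m},z)$. Therefore
\[
\rho(S)\ge\MI(z;F_S)-\sum_{m\in S}\MI(z;F_m\mid F_{S\setminus m})
\ge\ell_{2\gamma}(S)-2\gamma bk-\frac1\gamma\sum_{m\in S}\bigl[\ell_\gamma(S)-\ell_\gamma(S\setminus m)\bigr].
\]
Take $S=S_\theta$ and integrate. By \eqref{eq:russo} and Lemma~\ref{lem:range}, the last sum integrates to
\[
\int_0^1\theta\,\frac{d\bar\ell_\gamma}{d\theta}\,d\theta\le\bar\ell_\gamma(1)-\bar\ell_\gamma(0)\le W+\tfrac k2\log(e\gamma)\le W+\gamma k .
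\]
It remains to show that $\int_0^1\bar\rho\le W/4$. We may assume $W>0$. Let $\bar H(\theta)=\E\,H(F_{S_\theta})$ and $H_1=\bar H(1)\le W$. Then \eqref{eq:russo} gives $\bar\rho=\bar H-\theta\,d\bar H/d\theta$, and clearly $\bar H(\theta)\le\min(\theta W,H_1)$. Integrating by parts,
\[
\int_0^1\bar\rho\,d\theta=2\int_0^1\bar H\,d\theta-H_1\le H_1-\frac{H_1^2}W\le\frac W4 .\qedhere
\]
\end{proof}

\subsection{The Optimal Number of GEMMs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\beta^{1/4}<1/16$, since otherwise \eqref{eq:main} is trivial. Let $\gamma=\frac12\beta^{-1/4}>8$. Apply Lemma~\ref{lem:accuracy} with $2\gamma$ in place of $\gamma$ to $S=S_\theta$, take expectations, and integrate over $\theta$. The complement of $S_\theta$ has the law of $S_{1-\theta}$. So Lemma~\ref{lem:redundancy}, applied to both $x$ and $y$, gives
\[
kp\,\bigl(1-14\gamma\sqrt\beta\bigr)-2k\le\Bigl(\frac12+\frac2\gamma\Bigr)W+6\gamma bk .
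\]
Now $2k+6\gamma bk\le7\gamma\beta kp\le2\gamma\sqrt\beta\,kp$. Hence
\[
W\ge2kp\,\frac{1-16\gamma\sqrt\beta}{1+4/\gamma}=2kp\,\frac{1-8\beta^{1/4}}{1+8\beta^{1/4}}\ge2kp\,\bigl(1-16\beta^{1/4}\bigr).\qedhere
\]
\end{proof}

The accuracy requirement in the next corollary is the grade B bound of \cite{grades,KDG} for normalized rows and columns.

\begin{corollary}\label{cor:gemm}
Let $k\to\infty$ and $b+\log k=o(p)$. Suppose that a scheme uses $N$ GEMMs of $b$-bit integers and $o(kp)$ bits of side data, and that
\[
|\hat c(x,y)-x^Ty|\le2^{-p}\qquad\text{whenever }\|x\|_2,\|y\|_2\le1 .
\]
Then $N\ge(2-o(1))p/b$. If also $2^b\ge3p$, then Ozaki 2 meets this requirement with $N=(2+o(1))p/b$.
\end{corollary}
\begin{proof}
We may assume $N\le2p/b$. Then $R=N(2b+\lceil\log k\rceil)+o(kp)=o(kp)$. Apply the scheme to Gaussian vectors divided by $\sqrt{2k}$, and multiply its output by $2k$. The scaled vectors lie in the unit ball with probability $1-o(1)$. So \eqref{eq:accurate} holds with $K=\Id$, $\delta=o(1)$ and $p-\log(2\sqrt k)$ in place of $p$. Theorem~\ref{thm:main} gives $Nkb\ge(2-o(1))kp$.

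For the upper bound, truncate all entries toward zero to multiples of $2^{-t}$, where $t=\lceil p+1+\frac12\log k\rceil$. This changes $x^Ty$ by at most $2\sqrt k\,2^{-t}\le2^{-p}$. The resulting integer inner product has absolute value at most $4^t$, so Lemma~\ref{lem:crt} applies.
\end{proof}

\section{Adaptive Precision Cholesky}\label{sec:chol}

A factorization has freedoms that a single GEMM lacks. It can use different precisions in different updates, choose them from the data, and let the error of one update cancel that of another. We now show that these freedoms do not improve the leading term in the worst case.

Let $A$ be an $n\times n$ positive definite matrix with unit diagonal, and let $n_b$ be the block size. Before the panel containing column $j$ is factored, $k_j=n_b\lfloor(j-1)/n_b\rfloor$ columns have been eliminated. Let $A^{(j)}$ be the leading $k_j\times k_j$ submatrix of $A$. For $i>j$, the corresponding entry of the exact Schur complement is
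\[
s_{ij}=a_{ij}-A[i,1{:}k_j]\,\bigl(A^{(j)}\bigr)^{-1}A[j,1{:}k_j]^T .
\]

\begin{definition}\label{def:local}
A family of blocked Cholesky algorithms, one for each $n$, is \emph{row-local} if it works as follows.
\begin{enumerate}
\item It chooses a \emph{schedule} $t$ from a set of $2^{o(n)}$ possibilities. The choice may be any function of $A$.
\item For each $i>j$, it computes an updated entry $\hat s_{ij}$ by applying a scheme to $A[i,1{:}k_j]$ and $A[j,1{:}k_j]$. The scheme may depend on $i,j,t,A^{(j)}$ and $a_{ij}$. It has width $b$, cost at most $W_{ij}(t)$, and output size $o(k_jp)$, uniformly in these parameters. If $k_j=0$, it takes $\hat s_{ij}=a_{ij}$.
\item It produces a lower triangular factor $\hat L$ by any means.
\end{enumerate}
Its \emph{cost} is $\sum_{i>j}W_{ij}(t)$. It \emph{succeeds} if every entry of $A-\hat L\hat L^T$ is at most $2^{-p}$ in absolute value and the panels are factored to the same accuracy, that is,
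\begin{equation}\label{eq:panel}
\Bigl|\hat s_{ij}-\sum_{l=k_j+1}^{j}\hat l_{il}\hat l_{jl}\Bigr|\le2^{-p}\qquad\text{for all }i>j .
\end{equation}
\end{definition}

In a left-looking or right-looking factorization with row-wise scalings, the first $k_j$ computed entries of row $i$ depend only on $A[i,1{:}k_j]$, $A^{(j)}$ and the schedule. So the operands derived from them are valid encodings, and all the updates to entry $(i,j)$ together form one scheme. In particular, the definition covers the adaptive Ozaki factorizations of \cite{KDG} with such scalings, once $n_b$ is large compared with $p\log n$. Their schedule is the list of slice or moduli counts. Panel factorizations, conversions and the choice of the schedule are all free in this model.

\begin{theorem}\label{thm:chol-lower}
Let $n\to\infty$, with $n_b=o(n)$ and $b+\log n=o(p)$. Let $A=\Id+X/(8\sqrt n)$, where $X$ is symmetric with zero diagonal and independent standard Gaussian entries below the diagonal. For every row-local algorithm and every fixed $0<\eta<1$,
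\[
\Pr\bigl(\text{the algorithm succeeds at cost less than }(1-\eta)\,pn^3/3\bigr)\to0 .
\]
\end{theorem}
\begin{proof}
Since $\|X\|_2/\sqrt n\to2$ in probability \cite[Theorem 2.1.22]{AGZ}, we may restrict attention to matrices $A$ with spectrum in $[1/2,3/2]$.

\emph{Success makes every update accurate.} Suppose that the algorithm succeeds, and write $\hat L\hat L^T=A+E$. Then $\|E\|_2\le n2^{-p}\le1/4$ for large $n$, so $\|(A+E)^{-1}-A^{-1}\|_2\le8\|E\|_2$. A Schur complement is the inverse of a trailing block of the inverse. Those of $A$ and $A+E$ have norms at most $3/2$ and $7/4$, so they differ by at most $21\|E\|_2$. The sum in \eqref{eq:panel} is an entry of the Schur complement of $A+E$. Hence
\begin{equation}\label{eq:schur}
|\hat s_{ij}-s_{ij}|\le22n2^{-p}\qquad\text{for all }i>j .
\end{equation}

\emph{Cheap updates fail with constant probability.} Let $p'=p-2\log n-10$, and define $\delta$ by $16(2\delta)^{1/4}=\eta/4$. Fix a schedule $t$ and run the schemes that belong to it, whether or not the algorithm would choose $t$. Call a pair $i>j$ \emph{cheap} if $W_{ij}(t)<2(1-\eta/4)k_jp'$. Let $\mathcal{E}_{ij}$ be the event that $A^{(j)}$ has spectrum in $[1/2,3/2]$ and that the inequality in \eqref{eq:schur} holds for this pair.

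Condition on all entries of $X$ below the diagonal except $x=X[i,1{:}k_j]^T$ and $y=X[j,1{:}k_j]^T$. This fixes the scheme. If $A^{(j)}$ has spectrum in $[1/2,3/2]$, then $K=\frac12(A^{(j)})^{-1}$ has singular values in $[1/3,1]$, and
\[
32n(a_{ij}-s_{ij})=x^TKy .
\]
On $\mathcal{E}_{ij}$, the number $32n(a_{ij}-\hat s_{ij})$ approximates $x^TKy$ with error at most $704n^22^{-p}\le2^{-p'}\sqrt{k_j}$. For large $n$, the width and the output size contribute at most $\delta$ to $\beta$ in Theorem~\ref{thm:main}. So for a cheap pair, the conditional probability of $\mathcal{E}_{ij}$ is at most $1-\delta$.

\emph{No schedule can rescue many cheap updates.} Suppose that $t$ has more than $\eta n^2/24$ cheap pairs. Each pair shares an index with fewer than $2n$ pairs. So we can greedily select at least $\eta n/48$ cheap pairs that have no index in common. Order them by increasing $j$. The event $\mathcal{E}_{ij}$ depends only on the entries below the diagonal in rows $i$, $j$ and $1,\dots,k_j$. Thus the events of earlier pairs do not involve the two rows of a later pair. By successive conditioning, all the selected events occur with probability at most $(1-\delta)^{\eta n/48}$. There are $2^{o(n)}$ schedules. Hence the probability of succeeding with any such schedule tends to zero.

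Finally, $\sum_{i>j}k_j=(1-o(1))n^3/6$ and $k_j\le n$. So every other schedule has cost at least
\[
2(1-\eta/4)\,p'\Bigl(\sum_{i>j}k_j-\frac{\eta n^3}{24}\Bigr)=(1-o(1))(1-\eta/4)^2\,\frac{pn^3}3 .
\]
This exceeds $(1-\eta)pn^3/3$ for large $n$.
\end{proof}

With $b$-bit operands throughout, Theorem~\ref{thm:chol-lower} requires $(1-o(1))pn^3/(3b)$ multiplications. Algorithm~\ref{alg:crt} attains this count. It is the left-looking factorization with Ozaki 2 updates and with $\hat L$ stored in fixed point. Here $p$ is an integer, and $[\,\cdot\,]$ rounds to the nearest multiple of $2^{-p}$.

\begin{algorithm}
\caption{Left-looking Cholesky with exact CRT updates}
\label{alg:crt}
\begin{algorithmic}[1]
\For{each panel, from left to right}
\State $\hat s_{ij}\gets a_{ij}-\sum_{l\le k_j}\hat l_{il}\hat l_{jl}$ for $j$ in the panel and $i\ge j$ \Comment{exact, by Lemma~\ref{lem:crt}}
\For{each column $j$ of the panel, in order}
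\State $r_{ij}\gets\hat s_{ij}-\sum_{k_j<l<j}\hat l_{il}\hat l_{jl}$ for $i\ge j$ \Comment{exact}
\State $\hat l_{jj}\gets[\sqrt{r_{jj}}\,]$, and $\hat l_{ij}\gets[r_{ij}/\hat l_{jj}]$ for $i>j$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:chol-upper}
In the regime of Theorem~\ref{thm:chol-lower}, suppose also that $n_b\to\infty$ and $2^b\ge3p$. Algorithm~\ref{alg:crt} is row-local and succeeds on every $A$ with unit diagonal and $\lambda_{\min}(A)>n2^{-p}$. It uses $(1+o(1))pn^3/(3b)$ multiplications of $b$-bit integers and $O(n^2(n_b+p/b))$ other operations.
\end{theorem}
\begin{proof}
First suppose that all the inner products are exact. As long as the algorithm runs, $r_{jj}\le1$ and so $\hat l_{jj}\le1$. Hence $|\hat l_{ij}\hat l_{jj}-r_{ij}|\le2^{-p}$ for $i\ge j$. This gives both \eqref{eq:panel} and the backward error bound.

For completion, we use the usual induction \cite{Demmel89}. If the first $j-1$ diagonal entries of $\hat L$ are positive, then $r_{jj}$ is the last pivot of a symmetric perturbation of $A[1{:}j,1{:}j]$ with entries at most $2^{-p}$. Every such perturbation is positive definite, so $r_{jj}>0$. After rounding, the leading $j\times j$ block of $\hat L\hat L^T$ is again such a perturbation, so $\hat l_{jj}>0$.

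Each row of $\hat L$ therefore has squared norm at most $1+2^{-p}\le2$. So the integer inner products in line 2 are at most $2\cdot4^p$ in absolute value, and Lemma~\ref{lem:crt} does compute them exactly, with $N=(2+o(1))p/b$ moduli. The number of terms is $\sum_{i\ge j}k_j=(1-o(1))n^3/6$. Each entry needs $O(N)$ operations for residues and reconstruction, and $O(n_b)$ within its panel. The output size is $N(2b+\lceil\log k_j\rceil)=o(k_jp)$, since $k_j\ge n_b$ whenever $k_j>0$.
\end{proof}

Theorem~\ref{thm:chol-lower} does not conflict with the speedups reported in \cite{KDG}. It leaves room for lower-order savings on all matrices, and for large savings on matrices whose Schur complements decay.

\section{Bounds for FP64}\label{sec:fp64}

Schemes in current use scale each row and column and then encode every entry with the same tables. For these we can give a bound with no error term to estimate. Call a scheme \emph{entrywise} if it has maps $f_1,\dots,f_N$ and $g_1,\dots,g_N$ from $[-1,1]$ to sets of at most $2^b$ numbers, and its output is an arbitrary function of the $N$ sums $\sum_{l=1}^kf_m(x_l)g_m(y_l)$.

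\begin{theorem}\label{thm:entry}
Let $k$ be even. If an entrywise scheme has error at most $2^{-p}k$ for all $x,y\in[-1,1]^k$, then
\[
p\le2b\lceil N/3\rceil+2 .
\]
\end{theorem}
\begin{proof}
For $S\subseteq\{1,\dots,N\}$, let $\Delta_S$ be half the largest diameter of a level set of $f_S=(f_m)_{m\in S}$. Define $\Delta'_S$ from the $g_m$ in the same way.

Suppose that $f_S(s)=f_S(s')$ and $g_{S^c}(t)=g_{S^c}(t')$. Take $x=(s,s',s,s',\dots)$, and compare $y=(t,t',t,t',\dots)$ with $y=(t',t,t',t,\dots)$. All $N$ sums are the same in the two cases, while the inner products differ by $\frac k2(s-s')(t-t')$. This difference is at most $2\cdot2^{-p}k$ in absolute value. Therefore
\begin{equation}\label{eq:swap}
\Delta_S\,\Delta'_{S^c}\le2^{-p}\qquad\text{for every }S .
\end{equation}

Split the indices into groups $S_1,S_2,S_3$ of size at most $\lceil N/3\rceil$. Each $f_{S_a}$ takes at most $q=2^{b\lceil N/3\rceil}$ values. Let $\Delta>0$ be the largest of the six numbers $\Delta_{S_a},\Delta'_{S_a}$. By symmetry, assume that $\Delta=\Delta'_{S_3}$. Put $\Delta_0=\Delta_{S_1\cup S_2}$, so that $\Delta\Delta_0\le2^{-p}$ by \eqref{eq:swap}.

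Rescale $[-1,1]$ to $[0,1]$. For $a=1,2$, enclose each level set of $f_{S_a}$ in an interval of length $\Delta$. Let $n_a(z)$ count the intervals that meet the window $[z,z+\Delta]$. Then $\int_{\R} n_a\le2\Delta q$. Let $\lambda(z)$ be the length of $[z,z+\Delta]\cap[0,1]$. This set is covered by at most $n_1(z)n_2(z)$ level sets of $f_{S_1\cup S_2}$, so $\lambda\le n_1n_2\Delta_0$. Since $\lambda\le\Delta$ and $\int_{\R}\lambda=\Delta$,
\[
\sqrt\Delta\le\int_{\R}\sqrt\lambda\le\sqrt{\Delta_0}\int_{\R}\frac{n_1+n_2}2\le2\Delta q\sqrt{\Delta_0}.
\]
Thus $1\le4q^2\Delta\Delta_0\le4q^22^{-p}$, which is the claim.
\end{proof}

Consider the FP64 problem of \cite{MCH}, in which the scaled inputs are truncated to 53-bit fixed point and their product is rounded once. On $[-1,1]^k$ this has error at most $3\cdot2^{-53}k$. We can freeze the scale factors by reserving two coordinates, one for a largest entry of each vector. For even $k\ge8$, Theorem~\ref{thm:entry} then applies to the other $k-2$ coordinates with $p=51$. It gives $N\ge10$ for 8-bit operands and $N\ge19$ for 4-bit operands, with any tables and any decoder.

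\section{Conclusions and Future Work}

We have shown that emulating $p$ bits with $b$-bit products costs $(2+o(1))p/b$ GEMMs, and that an emulated Cholesky factorization costs $(1+o(1))pn^3/(3b)$ multiplications in the worst case. In the stated regimes, no choice of encoding, reconstruction or precision schedule improves these leading terms.

Several questions remain open. Theorem~\ref{thm:main} converges slowly, and we have not determined the exact count for FP64. We conjecture that entrywise schemes satisfy $2p\le(N+1)b+O(\log N)$. Our lower bounds hold for every $b$, but the matching upper bounds need $2^b\ge3p$, so the true constant for a fixed short format such as FP4 may be larger than 2. Our Cholesky model does not cover a separate scale factor for each row chosen by looking at all the other rows. Finally, when the Schur complements are small, the decoder already knows the leading bits of its answer. Finding the optimal cost for each pattern of decay would tell us exactly how much adaptive precision can save on a given matrix.

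\section{AI usage disclosure}

This paper, including its proofs, was written by an AI model (Claude). It reports no experiments, and its proofs have not been checked by a proof assistant.

\end{document}
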